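\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\bA{\mathbb A}\def\bC{\mathbb C}\def\bL{\mathbb L}\def\bN{\mathbb N}
\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\Gm{\mathbb G_m}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cR{\mathcal R}
\def\bb{\mathbf b}\def\bu{\mathbf u}\def\bv{\mathbf v}\def\bw{\mathbf w}
\def\sR{\mathsf R}\def\sN{\mathsf N}\def\sP{\mathsf P}\def\sZ{\mathsf Z}
\def\te{\theta}\def\ta{\tau}\def\vi{\varphi}\def\eps{\varepsilon}
\def\s{\mathrm s}\def\nil{\mathrm{nil}}\def\inv{\mathrm{inv}}
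\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Tate motives of singular translation quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozgovoy proved that translation quiver varieties have Tate motivic classes under assumptions that force them to be smooth. He conjectured that, for every quiver with an automorphism $\ta$, the space of pairs $(M,\vi\colon M\to M^\ta)$ has a Tate class. We prove this conjecture and remove the smoothness assumptions. For every dimension vector and every stability parameter that is monotone along $\ta$, the moduli space has a mixed Tate motive, and it has a Tate motivic class if the parameter is generic. Without monotonicity, the classes of translation quiver varieties span the classes of all varieties defined over $\bQ$.
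\end{abstract}
\maketitle

\section{Introduction}
The motivic invariants of smooth Nakajima quiver varieties are well understood. Their Betti numbers were computed in \cite{Na,Ha} and their motivic classes in \cite{Wy}. Mozgovoy \cite{M1} placed these varieties, together with their graded and cyclic versions, in the larger family of translation quiver varieties. In this paper we study the members of this family that need not be smooth.

Let $Q$ be a quiver with an automorphism $\ta$. The translation quiver $\Gamma=Q^\ta$ has the arrows $a\colon i\to j$ of $Q$ and one further arrow $a^*\colon\ta j\to i$ for each of them. Its mesh algebra is
$$\Pi=\bC\Gamma\Big/\Big(\sum_{a\in Q_1}\big(a\,a^*-a^*\,\ta(a)\big)\Big).$$
For a dimension vector $\bv$ and $\te\in\bR^{Q_0}$, let $\cR_\te(\Pi,\bv)$ be the space of $\te$-semistable $\Pi$-modules of dimension $\bv$ and let $\cM_\te(\Pi,\bv)$ be their moduli space. The latter contains the stable locus $\cM^\s_\te(\Pi,\bv)$ and the nilpotent locus $\cL_\te(\Pi,\bv)$.

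The main result of \cite{M1}, in its general form \cite[\S6.4]{M1}, is that $\cM_\te(\Pi,\bv)$ and $\cL_\te(\Pi,\bv)$ have Tate motivic classes if
\begin{equation}\label{old}
\te\text{ is $\bv$-generic},\qquad \te^\ta=\te,\qquad \bv^\ta\ne\bv .
\end{equation}
These conditions hold for the framed varieties $\cM(\bv,\bw)$. They make the moduli space smooth, so that the Bia\l{}ynicki-Birula decomposition applies. We keep only a weak form of the second condition. Call $\te$ \emph{monotone} on a set $\Sigma\subset Q_0$ if
$$\te_i\le\te_{\ta i}\qquad\text{whenever } i,\ta i\in\Sigma .$$
Every $\ta$-invariant parameter, including $\te=0$, is monotone.

\begin{theorem}\label{main}
Let $\bv$ be any dimension vector and let $\te$ be monotone on $\supp\bv$.
\begin{enumerate}
\item The variety $\cR_\te(\Pi,\bv)$ has a Tate motivic class. If $\te$ is $\bv$-generic, then so do $\cM_\te(\Pi,\bv)$ and $\cL_\te(\Pi,\bv)$.
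\item Whether or not $\te$ is generic, the varieties $\cM_\te(\Pi,\bv)$, $\cM^\s_\te(\Pi,\bv)$ and $\cL_\te(\Pi,\bv)$ have mixed Tate motives with rational coefficients. In particular, their cohomology with compact support has only Hodge types $(p,p)$.
\end{enumerate}
\end{theorem}

The first part confirms the expectation stated in \cite[\S5.6]{M1}. The second part includes all singular Nakajima quiver varieties and all moduli spaces of representations of quivers without relations. For the latter, Reineke \cite{R2} proved that the numbers of points over finite fields are given by polynomials. We also find the correction term in the duality between $[\cM_\te]$ and $[\cL_\te]$ that appears when $\bv^\ta=\bv$ (Theorem \ref{duality}).

The starting point is the following statement, conjectured in \cite[\S5.5]{M1}. Let $\cR^\ta(Q,\bv)$ be the space of pairs $(M,\vi)$, where $M$ is a representation of $Q$ of dimension $\bv$ and $\vi\in\Hom(M,M^\ta)$.

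\begin{theorem}\label{conj}
For all $(Q,\ta)$ and $\bv$, the class of $\cR^\ta(Q,\bv)$ is a polynomial in $\bL=[\bA^1]$. This holds in the Grothendieck ring of varieties without any localization.
\end{theorem}

After localization, this was known for $\ta=\mathrm{id}$ \cite{M2} and for the localization quivers of \cite[\S5.5]{M1}, on which $\ta$ has no finite orbits. For $\ta=\mathrm{id}$, Davison \cite{Da} proved that the stack of $\Pi$-modules has pure cohomology with compact support, of Tate type.

Finally, we show that the remaining hypothesis in Theorem \ref{main} cannot be dropped.

\begin{theorem}\label{univ}
Let $\Gamma$ run through the repetition quivers of finite acyclic quivers, $\bv$ through all dimension vectors and $\te$ through all $\bv$-generic parameters. The classes of the projective varieties $\cM_\te(\Pi,\bv)$ generate the same additive subgroup of the Grothendieck ring as the classes of all varieties defined over $\bQ$.
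\end{theorem}

This subgroup contains the class of an elliptic curve. Taking $E$-polynomials, we see that some of these varieties have neither a Tate class nor a mixed Tate motive.

Let us comment on the proofs. For Theorem \ref{conj} we split $\vi$ into its nilpotent and invertible parts, as in \cite{FF} and as is done in \cite{CMPS} for matrices commuting up to a root of unity. In the invertible part, eigenvalues interact when their ratios are roots of unity. We control this using Quot schemes and configuration spaces of $\Gm$. Wall-crossing then gives the first part of Theorem \ref{main}. For the second part we lift the M\"obius inversion used in \cite{R2} to a complex of motives, and combine it with a recursion that accounts for the failure of $\Pi$ to be hereditary. Theorem \ref{univ} is an instance of the universality phenomenon of \cite{Mn,BB}.

We do not settle the question from \cite{M1} of whether the smooth varieties $\cM(\bv,\bw)$ have cellular decompositions. In the generality of Theorem \ref{main} such decompositions need not exist (Example \ref{cross}). For non-generic $\te$ we make no claim about the class of $\cM_\te(\Pi,\bv)$ in the Grothendieck ring of varieties.

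\section{Preliminaries}

\subsection{Conventions}
Varieties are reduced and quasi-projective over $\bC$. A quiver may be infinite, but has finitely many arrows between any two vertices. Dimension vectors have finite support. We write $M^\ta_i=M_{\ta i}$, $M^\ta_a=M_{\ta a}$ and $\bv^\ta_i=\bv_{\ta i}$. Let $\chi$ be the Euler--Ringel form of $Q$ and put
$$\nu(\bu,\bv)=-\chi(\bv,\bu)-\chi(\bu,\bv^\ta).$$
The group $\GL_\bv=\prod_i\GL(V_i)$, where $V_i=\bC^{\bv_i}$, acts on the space $\cR(\Pi,\bv)$ of $\Pi$-module structures on $V=\bigoplus_iV_i$. We put $G_\bv=\GL_\bv/\Gm$. The closed subvarieties of nilpotent modules are denoted by $\cN(\bv)\subset\cR(\Pi,\bv)$ and $\cN_\te(\bv)\subset\cR_\te(\Pi,\bv)$.

The slope is $\mu(\bv)=\te\cdot\bv/\sum_i\bv_i$. A module is semistable (stable) if its proper nonzero submodules have slope at most (less than) its own. The parameter $\te$ is $\bv$-generic if $\mu(\bu)\ne\mu(\bv)$ for all $0<\bu<\bv$. Moduli spaces are those of \cite{Ki}. Over the stable locus the quotient map is a $G_\bv$-torsor.

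\subsection{Homological properties}
We use two facts from \cite[\S3.2, \S3.4]{M1}.

\smallskip\noindent
(H1) For a representation $M$ of $Q$, the natural map
$$\bigoplus_i\Hom(M_i,M_{\ta i})\to\bigoplus_{(a:i\to j)\in Q_1}\Hom(M_i,M_{\ta j})$$
has kernel $\Hom(M,M^\ta)$. The kernel $\Ext^1(M,M^\ta)^*$ of its transpose is the space of lifts of $M$ to a $\Pi$-module.

\smallskip\noindent
(H2) Let $M',M''$ be $\Pi$-modules of dimensions $\bu',\bu''$. The $\Pi$-module structures on $M'\oplus M''$ with submodule $M'$ and quotient $M''$ form the kernel of a linear map
$$\bigoplus_{(a:i\to j)\in\Gamma_1}\Hom(M''_i,M'_j)\to\bigoplus_i\Hom(M''_{\ta i},M'_i).$$
The kernel of its transpose is $\Hom_\Pi(M',M''^\ta)$. The dimension of the source minus that of the target is $\bu'\cdot\bu''+\nu(\bu',\bu'')$.

\subsection{Motivic classes}
Let $K(\Var)$ be the Grothendieck ring of varieties, and let $K''(\Var)$ be its localization at $\bL$ and all $\bL^n-1$, $n\ge1$. Classes are taken in $K''(\Var)$ unless we say otherwise. A class is \emph{Tate} if it is a polynomial in $\bL^{\pm1}$. The virtual Poincar\'e polynomial shows that a variety whose class is a rational function of $\bL$ has a Tate class \cite[\S5.1]{M1}. A bijective morphism induces an equality of classes in $K(\Var)$ \cite[Lemma 2.8]{Br}.

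Let $X$ be a locally closed $\GL_\bv$-invariant set of representations of some quiver. Let $\Quot_X(\bw)$ be the moduli space of pairs $(M,f)$, where $M\in X$ and $f\colon\bC^\bw\to M$ is a graded linear map whose image generates $M$. The idea of recovering $X$ from such spaces is used by Huang and Jiang \cite{HJ1,HJ2}.

\begin{lemma}\label{quot}
In $K(\Var)$, the class $[X]$ is a $\bZ[\bL]$-linear combination of the classes $[\Quot_X(\bw)]$ with $\bw\le\bv$.
\end{lemma}
\begin{proof}
Let $\Quot^\circ_X(\bw)$ be the locus where $f$ is injective. Stratifying by the rank of $f$ gives
$$[\Quot_X(\bw)]=\sum_{\bu\le\bw}[\Quot^\circ_X(\bu)]\prod_i[\Gr(\bw_i,\bu_i)].$$
This system is unitriangular over $\bZ[\bL]$, and $\Quot_X^\circ(\bv)\simeq X$.
\end{proof}

\subsection{Mixed Tate varieties}
Let $M^c(X)$ be the motive with compact support in Voevodsky's category with rational coefficients \cite{Vo}. It is represented by a complex which is functorial for proper push-forward and \'etale pull-back. We call $X$ \emph{mixed Tate} if $M^c(X)$ lies in the thick triangulated subcategory generated by the objects $\bQ(n)$. By Hodge realization, $H^*_c(X)$ then has only Hodge types $(p,p)$. The following properties are standard; compare \cite{To}.

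\begin{lemma}\label{MT}\leavevmode
\begin{enumerate}
\item If $Y\subset X$ is closed and two of $X,Y,X\setminus Y$ are mixed Tate, then so is the third. Products of mixed Tate varieties are mixed Tate.
\item If a finite group $W$ acts on a mixed Tate variety $X$ and $X/W\to Y$ is a proper bijection, then $Y$ is mixed Tate.
\item Let $E\to X$ be a torsor under a vector bundle or under a connected linear algebraic group. Then $E$ is mixed Tate if and only if $X$ is. In particular, for connected groups $H\subset G$, the variety $G\times^HZ$ is mixed Tate if and only if $Z$ is.
\item Let $f\colon E\to F$ be a morphism of vector bundles over a mixed Tate variety. Then $\Ker f\subset E$ is mixed Tate if and only if $\Ker f^*\subset F^*$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the localization triangle and the K\"unneth formula. In (2), $M^c(Y)$ is the $W$-invariant summand of $M^c(X)$.

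For vector bundles and unipotent groups, (3) is homotopy invariance. For $\Gm$, the motive $M^c(E)$ is the cone of $c_1\colon M^c(X)\to M^c(X)(1)[2]$. If $E$ is mixed Tate, then $c_1$ is both nilpotent and invertible modulo mixed Tate motives, so $X$ is mixed Tate. The converse is clear. This proves (3) for connected solvable groups. If $G_+$ is a Borel subgroup of a connected group $G$, then Chern classes of characters of $G_+$ generate the rational Chow ring of $G/G_+$. They give a Leray--Hirsch isomorphism $M^c(E/G_+)\simeq M^c(X)\otimes M^c(G/G_+)$, as one checks on finite \'etale covers of strata that trivialize $E$. This proves (3).

For (4), the variety $\{(e,\xi)\in E\oplus F^*:\xi(fe)=1\}$ is a torsor under a vector bundle over each of $E\setminus\Ker f$ and $F^*\setminus\Ker f^*$. Now apply (1) and (3).
\end{proof}

\section{Motivic classes of representation spaces}

\subsection{Configurations}
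Let $T=\Gm$ and fix $\ell\ge1$. Let $C$ be a finite disjoint union of curves $T/\mu_d$ with $d\mid\ell$, and let $p\colon C\to T/\mu_\ell$ be the projection. Given a set $\Lambda$ with a distinguished element $0$, a \emph{labelling} is a finitely supported map $C\to\Lambda$. Its nonzero restrictions to the fibers of $p$ are its \emph{clusters}. The group $T$ acts on the set of all possible clusters. The \emph{pattern} of a labelling is the multiset of $T$-orbits of its clusters.

Let $\pi$ be a pattern in which the distinct orbits $D_k\simeq T/\mu_{d_k}$ occur with multiplicities $m_k$. Note that $d_k\mid\ell$. Put $m=\sum_km_k$. The finite group $W_\pi=\prod_k\mu_{d_k}\wr S_{m_k}$ acts freely on
$$\tilde U_m=\{t\in T^m: t_1^\ell,\dots,t_m^\ell\text{ are distinct}\}.$$
After choosing in each orbit a cluster over $1\in T/\mu_\ell$, we identify the labellings of pattern $\pi$ with the points of $U_\pi=\tilde U_m/W_\pi$.

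\begin{lemma}\label{conf}
We have $[U_\pi]\in\bZ[\bL]$ in $K(\Var)$.
\end{lemma}
\begin{proof}
We use induction on $m$, for all $C$ and $\Lambda$ at once. A point of $Y=\prod_k\Sym^{m_k}D_k$ is a labelling of $\bigsqcup_kD_k$ by $\bN$. Finitely many patterns $\pi'$ occur, and there is a bijective morphism $\bigsqcup_{\pi'}U_{\pi'}\to Y$. Exactly one $\pi'$ has $m$ clusters, and for it $U_{\pi'}\simeq U_\pi$. The others have fewer clusters. Finally, $[Y]\in\bZ[\bL]$ because $\Sym^n\Gm\simeq\bA^{n-1}\times\Gm$ for $n\ge1$.
\end{proof}

\subsection{The invertible part}
We regard $\vi=(\vi_i\colon V_i\to V_{\ta i})$ as an endomorphism of $V$. Let $\cR^\nil(\bv)$ and $\cR^\inv(\bv)$ be the loci in $\cR^\ta(Q,\bv)$ where it is nilpotent and invertible, respectively. The second locus is empty unless $\bv^\ta=\bv$.

\begin{proposition}\label{invertible}
The variety $\cR^\inv(\bv)$ is mixed Tate, and its class in $K(\Var)$ lies in $\bZ[\bL]$.
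\end{proposition}
\begin{proof}
Assume that $\bv^\ta=\bv$. Choose $\ell$ such that $\ta^\ell$ is the identity on the finite full subquiver with vertex set $\supp\bv$. Let $J$ be a set of representatives of the $\ta$-orbits in $\supp\bv$, and let $n_i$ be the length of the orbit of $i\in J$. Using $\prod_{i\notin J}\GL(V_i)$, we can in a unique way make $\vi_{\ta^ki}$ the identity for all $i\in J$ and $0\le k<n_i-1$. Then $\vi$ is determined by
$$g=(\vi^{n_i}|_{V_i})_{i\in J}\in G=\prod_{i\in J}\GL(V_i).$$
Thus $\cR^\inv(\bv)\simeq X\times\prod_{i\notin J}\GL(V_i)$, where $X\to G$ is the kernel of a morphism of vector bundles. Its fiber over $g$ consists of all $M$ with $\vi_jM_a=M_{\ta a}\vi_i$ for every $a\colon i\to j$. Let $h(g)$ be the dimension of this fiber.

View $g$ as a sheaf of finite length on $C=J\times\Gm$, with the coordinate $s$ of $\Gm$ acting on $V_i$ by $g_i$. Put $t\cdot(i,s)=(i,t^{n_i}s)$ and $p(i,s)=s^{\ell/n_i}$. The function $h$ depends only on the isomorphism class of the sheaf and has two further properties.
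\begin{enumerate}
\item[(a)] It is $T$-invariant, since the action of $t$ replaces $\vi$ by $t\vi$.
\item[(b)] It is the sum of its values on the summands supported on the different fibers of $p$. Indeed, these summands are the generalized eigenspaces of $\vi^\ell$, which commutes with all $M_a$.
\end{enumerate}

\emph{The class.} We have $[X]=\sum_k\bL^k[h^{-1}(k)]$. By Lemma \ref{quot}, it suffices to show that $[\Quot_{h^{-1}(k)}(\bw)]\in\bZ[\bL]$ for all $\bw\in\bN^J$. This variety parametrizes the quotients, with prescribed lengths and with $h=k$, of the trivial bundle on $C$ that has rank $\bw_i$ on the $i$-th component.

At a point $(i,s_0)$ we use the local coordinate $z=s/s_0-1$. These coordinates are compatible with the action of $T$. The finite length quotients of $\bC[[z]]^{\bw_i}$ of a fixed isomorphism type form a $\GL_{\bw_i}(\bC[[z]])$-orbit in the affine Grassmannian. This is a finite disjoint union of affine spaces, the Iwahori orbits. Let $\Lambda$ be the set of all these affine spaces, with $0$ standing for the zero quotient.

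Every quotient sheaf now defines a labelling $C\to\Lambda$. Finitely many patterns occur, and by (a) and (b) the pattern determines $h$. Fix a pattern $\pi$, and let $\bA^e$ be the product of all the labels in its $m$ chosen clusters. Translating the clusters by $t\in\tilde U_m$ gives a bijective morphism from $(\tilde U_m\times\bA^e)/W_\pi$ onto the set of quotients of pattern $\pi$. The group $W_\pi$ acts on $\bA^e$ by permuting coordinates. So the source is a vector bundle over $U_\pi$, and Lemma \ref{conf} applies.

\emph{The motive.} By Lemma \ref{MT}(2) we may replace $X$ by the space in which the eigenvalues of each $g_i$ are ordered. The eigenvalues form a tuple of points of $C$. Stratify the space of tuples by their partition into fibers of $p$ and by the $T$-orbit of each part. Each stratum $U$ is the quotient of some $\tilde U_m$ by a finite group. It is mixed Tate, since $\tilde U_m$ is the complement of a hyperplane arrangement.

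The coincidences among the eigenvalues are constant on $U$. The Jordan decomposition therefore identifies the space of all $g$ over $U$ with $U\times(G\times^LL^{\mathrm{unip}})$, for a Levi subgroup $L$. This is a finite union of strata $U\times G/H$, where $H$ is the automorphism group of a sheaf and hence is connected. By (a) and (b), $h$ is constant on each of them. We conclude by Lemma \ref{MT}.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{conj}]
For $n\gg0$ the kernel and the image of $\vi^n$ are complementary subrepresentations of $M$. Hence $\cR^\ta(Q,\bv)$ has a stratification with strata
\begin{equation}\label{fitting}
\GL_\bv\times^{\GL_{\bv-\bu}\times\GL_\bu}\big(\cR^\nil(\bv-\bu)\times\cR^\inv(\bu)\big),\qquad\bu\le\bv.
\end{equation}
Each stratum is Zariski locally trivial over $\GL_\bv/(\GL_{\bv-\bu}\times\GL_\bu)$, whose class lies in $\bZ[\bL]$. By Proposition \ref{invertible} it remains to treat $\cR^\nil$.

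The map $\vi$ is a representation of a disjoint union of oriented cycles and lines. So the nilpotent $\vi$ form finitely many orbits, and over each orbit $\cR^\nil$ is a vector bundle. The flag $(\Ker\vi^k)_k$ makes the orbit a Zariski locally trivial fibration over a product of flag varieties. The fiber is the product of an affine space and of the spaces of injective maps
$$(\Ker\vi^{k+1}/\Ker\vi^k)_i\to(\Ker\vi^k/\Ker\vi^{k-1})_{\ta i}.$$
All these varieties have classes in $\bZ[\bL]$.
\end{proof}

\begin{corollary}\label{all reps}
The variety $\cR(\Pi,\bv)$ has a Tate class and is mixed Tate.
\end{corollary}
\begin{proof}
By (H1) we have $[\cR(\Pi,\bv)]=\bL^{-\chi(\bv,\bv^\ta)}[\cR^\ta(Q,\bv)]$. The orbits of nilpotent $\vi$ have connected stabilizers, so $\cR^\nil$ is mixed Tate. By \eqref{fitting} and Proposition \ref{invertible}, so is $\cR^\ta(Q,\bv)$. Now apply (H1) and Lemma \ref{MT}(4).
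\end{proof}

\section{Wall-crossing}
In this section and the next one, $\Sigma\subset Q_0$ is a finite set and $\te$ is monotone on $\Sigma$. Modules and dimension vectors are supported on $\Sigma$, although their twists by $\ta$ need not be.

\subsection{Harder--Narasimhan strata}
Monotonicity plays the same role as the inequalities imposed on stability parameters for chains of vector bundles in \cite{GHS}.

\begin{lemma}\label{hom}
Let $S$ be a semistable module of dimension $\bu$ and slope $c$.
\begin{enumerate}
\item If all nonzero quotients of $M$ have slope $>c$, then $\Hom(M,S^\ta)=0$.
\item Let $S$ be stable. If $\bu^\ta$ is supported on $\Sigma$ and has slope $c$, then $S^\ta$ is stable. Otherwise $\Hom(M,S^\ta)=0$ for all semistable $M$ of slope $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero submodule of $S^\ta$ has the form $N^\ta$ with $N\subset S$. If it is supported on $\Sigma$, then monotonicity gives $\mu(N^\ta)\le\mu(N)\le c$. The last inequality is strict if $S$ is stable and $N\ne S$. This proves the stability statement. The vanishing statements follow by taking for $N^\ta$ the image of a nonzero map $M\to S^\ta$.
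\end{proof}

The next statement is a geometric form of the wall-crossing formula in \cite[\S5.6]{M1}.

\begin{proposition}\label{HN}
The stratum of $\cR(\Pi,\bv)$ of Harder--Narasimhan type $(\bv^1,\dots,\bv^n)$ is isomorphic to $\GL_\bv\times^PZ$. Here $P$ is the parabolic subgroup of this type, and $Z$ is a tower of vector bundles over $\prod_k\cR_\te(\Pi,\bv^k)$ of total rank $\sum_{k<l}(\bv^k\cdot\bv^l+\nu(\bv^k,\bv^l))$. The same holds for nilpotent modules.
\end{proposition}
\begin{proof}
The stratum is $\GL_\bv\times^PZ$, where $Z$ consists of the modules that preserve a fixed flag and have semistable subquotients \cite{R1}. We build such a module by adding one quotient at a time. At each step the map in (H2) is surjective by Lemma \ref{hom}(1), so its kernel is a vector bundle of the expected rank. Nilpotent modules are closed under subquotients and extensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
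By Corollary \ref{all reps}, Proposition \ref{HN} and induction on $\bv$, the class of $\cR_\te(\Pi,\bv)$ is Tate.

The framed variety $\cL(\bv,\bw)$ of \cite{M1} parametrizes nilpotent modules generated by the one-dimensional space at the framing vertex. Every nontrivial cycle at that vertex acts by zero, so all arrows into it vanish. Hence
\begin{equation}\label{LQ}
\cL(\bv,\bw)=\Quot_{\cN(\bv)}(\bw).
\end{equation}
This variety has a Tate class by \cite[Theorem 1.2]{M1}. By Lemma \ref{quot} so does $\cN(\bv)$, and by Proposition \ref{HN} so does $\cN_\te(\bv)$.

If $\te$ is $\bv$-generic, then $\bv$ is indivisible. So $\GL_\bv$ has a character of weight one on scalars, and $\GL_\bv\simeq G_\bv\times\Gm$. It follows that $G_\bv$-torsors are Zariski locally trivial, and
$$[\cM_\te(\Pi,\bv)]=(\bL-1)\frac{[\cR_\te(\Pi,\bv)]}{[\GL_\bv]},\qquad
[\cL_\te(\Pi,\bv)]=(\bL-1)\frac{[\cN_\te(\bv)]}{[\GL_\bv]}.$$
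These classes are rational functions of $\bL$, hence are Tate.
\end{proof}

\subsection{Duality}
For $f\in\bQ(\bL)$ put $f^\vee(\bL)=f(\bL^{-1})$. Define $\alpha_\bv\in\bQ(\bL)$ by
$$\sZ=\sum_\bv\frac{[\cR^\inv(\bv)]}{[\GL_\bv]}x^\bv=\exp\Big(\sum_{\bv\ne0}\alpha_\bv x^\bv\Big).$$
These functions do not depend on $\te$, and they vanish unless $\bv^\ta=\bv$. So the next formula extends the duality proved in \cite{M1} under the conditions \eqref{old}.

\begin{theorem}\label{duality}
If $\te$ is $\bv$-generic and monotone on $\supp\bv$, then
$$[\cM_\te(\Pi,\bv)]=\bL^{1-\chi(\bv,\bv+\bv^\ta)}[\cL_\te(\Pi,\bv)]^\vee+(\bL-1)\bL^{-\chi(\bv,\bv)}\alpha_\bv.$$
\end{theorem}
\begin{proof}
We work with formal series over $\bQ(\bL)$ with the product $t^\bu t^\bv=\bL^{\nu(\bu,\bv)}t^{\bu+\bv}$. The elements $x^\bv=\bL^{-\chi(\bv,\bv^\ta)}t^\bv$ satisfy $x^\bu x^\bv=\bL^{\chi(\bv,\bu^\ta-\bu)}x^{\bu+\bv}$. The exponent vanishes if $\bu$ or $\bv$ is $\ta$-invariant, so $\sZ$ is central. Put
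$$\sR=\sum_\bv\frac{[\cR(\Pi,\bv)]}{[\GL_\bv]}t^\bv,\qquad
\sN=\sum_\bv\frac{[\cN(\bv)]}{[\GL_\bv]}t^\bv,\qquad
\sP_\bw=\sum_\bv\frac{[\cR^\nil(\bv,\bw)]}{[\GL_\bv]}x^\bv,$$
where $\cR^\nil(\bv,\bw)$ parametrizes pairs $(M,\vi)\in\cR^\nil(\bv)$ together with a graded map $\bC^\bw\to\Ker\vi$. By (H1) and \eqref{fitting} we have $\sR=\sP_0\sZ$.

Consider the stable framed quiver of \cite[\S2.7]{M1}. It is obtained by adding to $Q$ vertices $[n]$, $n\in\bZ$, with $\ta[n]=[n-1]$, and $\bw_{\ta^ni}$ arrows $[n]\to i$. Let $e$ be the unit vector at $[0]$. The variety $\cM(\bv,\bw)$ is the moduli space for the dimension vector $\bv+e$ and the parameter $e$, which is monotone on $\Sigma\cup\{[0]\}$. In a pair $(M,\vi)$ of dimension $\bv+e$, the only condition on the framing is that it maps to $\Ker\vi$. Also $x^ex^\bv=x^{\bv+e}$ and $t^{\bv+e}=\bL^{-\bw\cdot\bv^\ta}x^et^\bv$. Therefore (H1), \eqref{fitting} and Proposition \ref{HN} give $x^e\sP_\bw\sZ=\sum_\bv[\cM(\bv,\bw)]t^{\bv+e}\,\sR$, that is,
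\begin{equation}\label{framed}
\sum_\bv\bL^{-\bw\cdot\bv^\ta}[\cM(\bv,\bw)]t^\bv=\sP_\bw\sP_0^{-1}.
\end{equation}

Define an anti-automorphism $D$ by $D(ft^\bv)=f^\vee\bL^{\nu(\bv,\bv)}t^\bv$. By \cite[Theorem 1.1]{M1},
$$[\cM(\bv,\bw)]=\bL^{\bw\cdot(\bv+\bv^\ta)+\nu(\bv,\bv)}[\cL(\bv,\bw)]^\vee .$$
So the left side of \eqref{framed} is $D\big(\sum_\bv\bL^{-\bw\cdot\bv}[\cL(\bv,\bw)]t^\bv\big)$. Let all $\bw_i\to\infty$. The codimension of the non-surjective framings tends to infinity. Hence, by \eqref{LQ}, the argument of $D$ tends to $\sN$ coefficientwise in $\bQ((\bL^{-1}))$. A nilpotent map on a nonzero space has a nonzero kernel, so $\sP_\bw\to1$ in $\bQ((\bL))$. We obtain $D(\sN)=\sP_0^{-1}$, and therefore $\sR=D(\sN)^{-1}\sZ$.

By Proposition \ref{HN}, $\sR=\prod_c\sR_c$ and $\sN=\prod_c\sN_c$. Here the factors are the series of semistable modules of slope $c$, taken in decreasing order of $c$. Both $D$ and inversion reverse products. Uniqueness of the factorization by slopes gives
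$$\sR_c=D(\sN_c)^{-1}\exp\Big(\sum_{\mu(\bu)=c}\alpha_\bu x^\bu\Big).$$
If $\te$ is $\bv$-generic, only linear terms contribute to the coefficient of $t^\bv$. Multiplying this coefficient by $\bL-1$ gives the theorem.
\end{proof}

For $\ta=\mathrm{id}$, equation \eqref{framed} is the formula of \cite{Ha,Wy}, and the resulting expression for $\sN$ corresponds to the count of nilpotent modules in \cite{BSV}.

\begin{example}\label{cross}
Let $Q$ have one vertex and two loops $a,b$ interchanged by $\ta$, and let $\bv=1$. The mesh relation becomes $(a-b)(a^*-b^*)=0$. So $\cM_0(\Pi,1)$ is a union of two hyperplanes in $\bA^4$, and has class $2\bL^3-\bL^2$. It is neither smooth nor pure, and it has no cellular decomposition. Here $\cL_0(\Pi,1)$ is a point and $\alpha_1=\bL$, in agreement with Theorem \ref{duality}.
\end{example}

\section{Motives of moduli spaces}
Fix a slope $c$. Let $\cA$ be either the category of all semistable $\Pi$-modules of slope $c$ or the category of nilpotent ones, in both cases including $0$. It is abelian and closed under extensions. Its simple objects are the stable modules that it contains. Let $\cA^\s(\bu)\subset\cA(\bu)\subset\cR(\Pi,\bu)$ be the varieties of simple objects and of all objects of $\cA$.

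\subsection{Semisimple objects}
Let an object of dimension $\bu$ have pairwise non-isomorphic composition factors $S_1,\dots,S_r$, of dimensions $\bu_k$ and multiplicities $n_k$. Its \emph{type} is the multiset $\xi=\{(\bu_k,n_k)\}$. Let $B_\xi\subset\prod_k\cA^\s(\bu_k)$ be the open set of pairwise non-isomorphic tuples. Let $G_\xi$ be the normalizer of $\prod_k\GL_{n_k}$ in $\GL_\bu$.

We need the following consequences of Luna's slice theorem \cite{Lu}. One applies that theorem to the smooth space of semistable representations of $\Gamma$ without relations, and then restricts to $\cA$. Types give locally closed stratifications of $\cA(\bu)$ and of its moduli space. The semisimple objects of type $\xi$ form a closed subvariety of their stratum, isomorphic to
\begin{equation}\label{luna}
\GL_\bu\times^{G_\xi}B_\xi .
\end{equation}
The stratum of the moduli space is the quotient of $B_\xi/\prod_kG_{\bu_k}$ by a finite permutation group.

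\begin{lemma}\label{strata}
If all $\cA^\s(\bu_k)$ are mixed Tate, then so are $B_\xi$ and the stratum of type $\xi$ in the moduli space.
\end{lemma}
\begin{proof}
The product $\prod_k\cA^\s(\bu_k)/G_{\bu_k}$ is mixed Tate by Lemma \ref{MT}(3). Stratify it by the coincidences among its coordinates. The open stratum is $B_\xi/\prod_kG_{\bu_k}$, and the others are spaces of the same kind with fewer factors. Now use induction on $r$ and Lemma \ref{MT}.
\end{proof}

\subsection{Semisimple quotients}
Let $B$ be a mixed Tate variety with morphisms $S_k\colon B\to\cA^\s(\bu_k)$, $1\le k\le r$, whose values are pairwise non-isomorphic at every point. For $n\in\bN^r$ put $S^n=\bigoplus_kS_k\otimes\bC^{n_k}$ and
$$Y(S,n,\bu)=\{(b,M,q): b\in B,\ M\in\cA(\bu),\ q\colon M\to S^n(b)\text{ is an epimorphism}\}.$$

\begin{lemma}\label{epi}
Assume that $\cA(\bu)$ is mixed Tate for all $\bu<\bv$. Then $Y(S,n,\bu)$ is mixed Tate if $\bu<\bv$, and also if $\bu=\bv$ and $n\ne0$.
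\end{lemma}
\begin{proof}
We use induction on $\bu$, for all $S$ and $n$ at once. For $n=0$ the variety is $B\times\cA(\bu)$. Let $n\ne0$ and $\bu'=\bu-\sum_kn_k\bu_k$. We may assume that $\bu'\ge0$.

The group $\GL_\bu$ acts transitively, with connected stabilizer, on the graded linear surjections that underlie $q$. By Lemma \ref{MT}(3) we may fix this surjection. The remaining data are $b$, the kernel $M'\in\cA(\bu')$, and an element of the kernel of the map in (H2) for $M''=S^n(b)$. The base $B\times\cA(\bu')$ is mixed Tate. So by Lemma \ref{MT}(4) it suffices to treat
$$Y'=\{(b,M',\psi):\psi\in\Hom_\Pi(M',S^n(b)^\ta)\}.$$

By Lemma \ref{hom}(2), for each $k$ either $S_k(b)^\ta$ is a simple object of $\cA$ for all $b$, or the $k$-th component of $\psi$ always vanishes. Discard the indices of the second kind. Then the image of $\psi$ is $\bigoplus_kS_k(b)^\ta\otimes U_k$ for some subspaces $U_k\subset\bC^{n_k}$. Stratify $Y'$ by $n'_k=\dim U_k$. The strata are
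$$\Big(\prod_k\GL_{n_k}\Big)\times^PY(S^\ta,n',\bu')$$
for parabolic subgroups $P$. They are mixed Tate by induction.
\end{proof}

\subsection{Flags of subobjects}
Let $E$ be a family of objects of $\cA$ of total dimension $d\ge1$ over a variety $Y$. For $A\subset\{1,\dots,d-1\}$, let $F_A(E)$ be the variety of pairs consisting of a point $y\in Y$ and a flag of subobjects of $E_y$ whose set of codimensions is $A$. Subobjects are submodules of slope $c$, so $F_A(E)$ is projective over $Y$.

The forgetful maps make $A\mapsto M^c(F_A(E))$ a commutative cube of complexes. Let $\St(Y,E)$ be its total complex. It has a localization triangle for every closed subset of $Y$. If $Y'\to Y$ is a finite \'etale cover, then pull-back and push-forward make $\St(Y,E)$ a direct summand of $\St(Y',E)$.

The M\"obius function of the lattice of subobjects vanishes on non-semisimple objects. The next lemma is a motivic version of this fact, modelled on the complementation argument for posets \cite{BW}.

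\begin{lemma}\label{vanish}
If no $E_y$ is semisimple, then $\St(Y,E)=0$.
\end{lemma}
\begin{proof}
Every $E_y$ has a simple subobject without a complement, namely any simple subobject of its radical. Such subobjects form a constructible set in the relative Grassmannian, and this set maps onto $Y$. By Noetherian induction we may replace $Y$ by a finite \'etale cover of a nonempty open subset. So we may assume that there is a subfamily $S\subset E$ of simple objects without complements. Let $s$ be their dimension.

Given a flag, let $N$ be its largest term that does not contain $S$, where we allow $N=0$. Let $F_A^{e}$ and $F_A^{\ge e}$ be the loci where $N$ has codimension $e$ and at least $e$. The loci $F_A^{\ge e}$ are closed and are preserved by the forgetful maps. They give a finite filtration of the cube, whose graded pieces are cubes with terms $M^c(F^e_A)$.

We have $N\cap S=0$ and $N\oplus S\ne E_y$. Hence $F_A^e$ is empty unless $1\le e-s\le d-1$. In that range, if $e-s\notin A$, the forgetful map
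$$F^e_{A\cup\{e-s\}}\to F^e_A$$
is an isomorphism, with inverse given by inserting $N\oplus S$ into the flag. So in each graded piece all the edges in one direction are isomorphisms, and its total complex vanishes.
\end{proof}

\begin{proposition}\label{nonsimple}
If $\cA(\bu)$ and $\cA^\s(\bu)$ are mixed Tate for all $\bu<\bv$, then $Y=\cA(\bv)\setminus\cA^\s(\bv)$ is mixed Tate.
\end{proposition}
\begin{proof}
Let $d=\sum_i\bv_i\ge1$. Form the cube of flags for the tautological family on $Y$, but now allow all $A\subset\{1,\dots,d\}$. Adding $d$ to $A$ only adds the zero subobject to the flag, so the total complex vanishes. Filter it by $\max A$. The graded pieces are $M^c(Y)$, for $A=\emptyset$, and shifts of $\St(Y_e,E)$ for $1\le e\le d$. Here $Y_e$ parametrizes objects $M\in Y$ with a subobject $N$ of codimension $e$, and $E=M/N$. So it suffices to show that each $\St(Y_e,E)$ is mixed Tate.

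Stratify $Y_e$ by the type $\xi$ of $E$. Let $Y_\xi$ be the closed subset of the stratum where $E$ is semisimple. By Lemma \ref{vanish} the rest of the stratum contributes nothing. It is therefore enough to show that the varieties $F_A(E|_{Y_\xi})$ are mixed Tate.

Since $M$ is not simple, we have $\xi\ne\{(\bv,1)\}$, and so $\bu_k<\bv$ for all $k$. Conversely, an object of $\cA(\bv)$ with a quotient of such a type lies in $Y$. By Lemma \ref{strata}, $B_\xi$ is mixed Tate. Let $S$ be the tautological tuple over it. By Lemma \ref{epi}, $\tilde Y=Y(S,n,\bv)$ is mixed Tate.

By \eqref{luna}, the map $\tilde Y\to Y_\xi$, $(b,M,q)\mapsto(M,\Ker q)$, is a $G_\xi$-torsor. Subobjects of $S^n(b)$ correspond to tuples of subspaces of the spaces $\bC^{n_k}$. Thus there is a proper bijection
$$\tilde Y\times F\to\tilde Y\times_{Y_\xi}F_A(E|_{Y_\xi}),$$
where $F$ is a disjoint union of products of flag varieties. Its target is therefore mixed Tate, and it is a $G_\xi$-torsor over $F_A(E|_{Y_\xi})$. We apply Lemma \ref{MT}(3) to the identity component of $G_\xi$, and then Lemma \ref{MT}(2) to its group of components.
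\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition \ref{nonsimple} and induction, all $\cA(\bu)$ are mixed Tate if and only if all $\cA^\s(\bu)$ are.

We first apply this to nilpotent modules and the zero stability parameter. Then $\cA^\s(\bu)$ is a point or is empty, so all $\cN(\bu)$ are mixed Tate. The varieties $\cR(\Pi,\bu)$ are mixed Tate by Corollary \ref{all reps}.

Now let $\te$ be the given parameter. By Proposition \ref{HN} and induction, all $\cR_\te(\Pi,\bu)$ and $\cN_\te(\bu)$ are mixed Tate. Hence all $\cA^\s(\bu)$ are mixed Tate, for both choices of $\cA$. By Lemma \ref{strata}, every stratum of $\cM_\te(\Pi,\bv)$ and of $\cL_\te(\Pi,\bv)$ is mixed Tate. One of these strata is $\cM_\te^\s(\Pi,\bv)$.
\end{proof}

\section{Arbitrary stability parameters}
In this section classes are taken in $K(\Var)$. Let $K_{\mathrm{tr}}$ be the subgroup generated by the translation quiver varieties of Theorem \ref{univ}. These varieties are defined over $\bQ$, so we have to show that $K_{\mathrm{tr}}$ contains the class of every variety defined over $\bQ$.

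\subsection{Chains of stable representations}
Let $R$ be the quiver with vertices $0,1,\dots,n,\infty$, one arrow $l\to0$ for each $1\le l\le n$, and two arrows $0\to\infty$. Its repetition quiver is $Q^\ta$, where $Q=R\times\bZ$ and $\ta(i,k)=(i,k-1)$. Let $\Phi$ be the Auslander--Reiten translation of $\bC R$. By (H1), a $\Pi$-module is a sequence of representations $M_k$ of $R$ together with elements
$$\xi_k\in\Ext^1(M_k,M_{k-1})^*\simeq\Hom(M_{k-1},\Phi M_k).$$
The element $\xi_k$ describes the action of the arrows from the slice $k-1$ to the slice $k$.

The purpose of the vertex $\infty$ is that a nonzero representation $E$ with $E_\infty=0$ is never preprojective. Indeed, $E$ contains the simple representation at some vertex $i\ne\infty$. This simple is a quotient of an indecomposable representation with one-dimensional spaces on $\{i,0,\infty\}$ and zero elsewhere. The latter has self-extensions, so it has no nonzero map to a preprojective representation.

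We call $X=\cM_\te(\bC R,\bu)$ \emph{fine} if $\te\cdot\bu=0$, the vector $\bu$ is indivisible, and all semistable representations are stable. Such a space has a universal family \cite{Ki}. For fine spaces $X_0,\dots,X_r$, let $C(X_0,\dots,X_r)$ be the variety of tuples
$$E_k\in X_k\quad(0\le k\le r),\qquad f_k\in\bP\Hom(E_{k-1},E_k)\quad(1\le k\le r).$$

\begin{proposition}\label{chains}
If the dimension vectors of $X_0,\dots,X_r$ vanish at $\infty$, then $[C(X_0,\dots,X_r)]\in K_{\mathrm{tr}}$.
\end{proposition}
\begin{proof}
We may assume that all $X_k$ are nonempty. Consider first a nonempty fine space with data $(\bu,\te)$, and a sink $i$ such that $\bu$ is not the unit vector at $i$. We may assume that $\te_i<0$. This is automatic if $\bu_i>0$, and otherwise $\te_i$ is irrelevant. The reflection functor at $i$ \cite{BGP} identifies this space with the fine space of the reflected quiver with data $(s_i\bu,\te\circ s_i)$. Indeed, a subrepresentation of the reflection of $E$ is the reflection of a representation that maps to $E$ with kernel concentrated at $i$. A nonzero kernel lowers the value of $\te$, so stability and semistability are preserved. The dual argument applies to the inverse functor.

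Since $R$ is bipartite, $\Phi$ is isomorphic to the Coxeter functor \cite{Ga}. No point of $X_k$ is preprojective. Hence $\Phi^{r-k}$ identifies $X_k$ with a fine space $X_k'=\cM_{\te^k}(\bC R,\bv^k)$. For $M_k=\Phi^{r-k}E_k$ we have
\begin{equation}\label{AR}
\Hom(M_{k-1},\Phi M_k)\simeq\Hom(E_{k-1},E_k).
\end{equation}

On the repetition quiver, take the dimension vector $\bv=(\bv^k)_{0\le k\le r}$ and the parameter $\te_{(i,k)}=\te^k_i-\eps k$ with small $\eps>0$. We claim that a module is semistable if and only if all $M_k$ are $\te^k$-stable and $\xi_1,\dots,\xi_r$ are nonzero, and that it is then stable.

If $N\subset M_k$ destabilizes $M_k$, then $N\oplus\bigoplus_{l>k}M_l$ destabilizes $M$. If $\xi_k=0$, then $\bigoplus_{l<k}M_l$ destabilizes $M$. Conversely, suppose that both conditions hold. Then every submodule $N$ satisfies $\sum_k\te^k\cdot\dim N_k<0$, unless it is a sum of entire slices. A proper nonzero submodule of the latter kind equals $\bigoplus_{l\ge k}M_l$ for some $k\ge1$, and has smaller slope than $M$. This proves the claim.

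Since semistable modules are stable and $\bv$ is indivisible, a small perturbation makes $\te$ generic without changing the moduli space. This space maps to $\prod_kX'_k$ with fibers $\prod_k\bP\Hom(M_{k-1},\Phi M_k)$. Over the strata on which these fibers have constant dimensions, it is a product of projectivized vector bundles. By \eqref{AR} its class is $[C(X_0,\dots,X_r)]$.
\end{proof}

\subsection{Points in the plane}
Let $\bu_0=3$, $\bu_1=\dots=\bu_n=1$ and $\bu_\infty=0$. Let $\Delta$ be the set of parameters with $\te_0=-1$, $\te_l>0$ for $1\le l\le n$, and $\sum_{l=1}^n\te_l=3$. For generic $\te\in\Delta$, the fine space $X_\te=\cM_\te(\bC R,\bu)$ parametrizes $n$-tuples of points of $\bP^2$ up to projective equivalence. The condition is that the total weight at any point is less than $1$, and on any line less than $2$. Intersections of these spaces are taken in the set of isomorphism classes.

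\begin{lemma}\label{intersect}
For generic $\te^0,\dots,\te^r\in\Delta$ we have $[\bigcap_kX_{\te^k}]\in K_{\mathrm{tr}}$.
\end{lemma}
\begin{proof}
The parameters for which a given representation is stable form a convex set. So, without changing the intersection, we can remove repetitions and insert further parameters until consecutive ones lie in adjacent chambers.

Let $\te,\te'$ be consecutive parameters, and let $\bar\te$ be a general point of the wall between them. This wall has an equation $\sum_{l\in I}\te_l=1$. Exactly two vectors strictly between $0$ and $\bu$ are annihilated by $\bar\te$. They have the form $\bb$ and $\bu-\bb$, and neither is smaller than the other. We choose the notation so that $\te\cdot\bb>0$. The space $X'=\cM_{\bar\te}(\bC R,\bb)$ is fine.

Any $E\in X_\te$ and $E'\in X_{\te'}$ are $\bar\te$-semistable. If a nonzero map $E\to E'$ is not an isomorphism, then its image is a proper quotient of $E$ annihilated by $\bar\te$. So the image is a point of $X'$. Conversely, for $F\in X'$, nonzero maps $E\to F$ are surjective and nonzero maps $F\to E'$ are injective.

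Therefore the locus in $C(X_{\te^0},\dots,X_{\te^r})$ where prescribed maps $f_k$ are not isomorphisms is the bijective image of the chain variety with the corresponding spaces $X'$ inserted. The locus where all $f_k$ are isomorphisms has class $[\bigcap_kX_{\te^k}]$. The lemma follows from Proposition \ref{chains} by inclusion and exclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Let $n\ge4$. Choose a generic $\te^*\in\Delta$ with weights close to $(\frac34,\frac34,\frac34,\frac34,0,\dots,0)$. A tuple is $\te^*$-stable exactly when its first four points form a projective frame. Hence $X_{\te^*}\simeq(\bP^2)^{n-4}$.

For a three-element set $I\subset\{1,\dots,n\}$, the weights $(1-\eps)\mathbf 1_I+\eps\te^*$ are generic for small $\eps>0$. A point of $X_{\te^*}$ is stable for these weights exactly when the points indexed by $I$ are not collinear. By Lemma \ref{intersect} and inclusion and exclusion, $K_{\mathrm{tr}}$ contains the class of every subset of $(\bP^2)^{n-4}$ defined by requiring some triples to be collinear and some triples not to be.

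Every affine variety defined over $\bQ$ is isomorphic to such a subset, by von Staudt's construction, which we recall. After adding variables, the variety is defined by equations of the forms $x=1$, $x+y=z$ and $xy=z$. Take as a frame the points $(0,0)$ and $(1,1)$ and the points at infinity $P_1,P_2$ of the two axes. A variable $x$ is represented by a point $(x,x)$ that lies on the diagonal but not on the line $P_1P_2$. Collinearities determine the point at infinity $P_3$ of the diagonal. They also determine $(x,y)$ from $(x,x)$ and $(y,y)$. The three equations then say, respectively, that the triples
$$\{(x,x),(1,1),P_2\},\qquad\{(0,y),(x,z),P_3\},\qquad\{(0,0),(1,y),(x,z)\}$$
are collinear. Finally, every variety over $\bQ$ is a disjoint union of finitely many locally closed affine subvarieties.
\end{proof}

\begin{thebibliography}{CMPS}
\bibitem[BB]{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116 (2003).
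\bibitem[BGP]{BGP} I.~Bernstein, I.~Gelfand and V.~Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973).
\bibitem[BW]{BW} A.~Bj\"orner and J.~Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. 4 (1983).
\bibitem[BSV]{BSV} T.~Bozec, O.~Schiffmann and E.~Vasserot, \emph{On the number of points of nilpotent quiver varieties over finite fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[Br]{Br} T.~Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. 229 (2012).
\bibitem[CMPS]{CMPS} A.~Cazzaniga, A.~Morrison, B.~Pym and B.~Szendr\H{o}i, \emph{Motivic Donaldson--Thomas invariants of some quantized threefolds}, arXiv:1510.08116.
\bibitem[Da]{Da} B.~Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, arXiv:1602.02110.
\bibitem[FF]{FF} W.~Feit and N.~Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. 27 (1960).
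\bibitem[Ga]{Ga} P.~Gabriel, \emph{Auslander--Reiten sequences and representation-finite algebras}, Lecture Notes in Math. 831, 1980.
\bibitem[GHS]{GHS} O.~Garc\'ia-Prada, J.~Heinloth and A.~Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, arXiv:1104.5558.
\bibitem[Ha]{Ha} T.~Hausel, \emph{Kac's conjecture from Nakajima quiver varieties}, arXiv:0811.1569.
\bibitem[HJ1]{HJ1} Y.~Huang and R.~Jiang, \emph{Punctual Quot schemes and Cohen--Lenstra series of the cusp singularity}, arXiv:2305.06411.
\bibitem[HJ2]{HJ2} Y.~Huang and R.~Jiang, \emph{Motivic Coh and Quot zeta functions of singular curves}, arXiv:2312.12528.
\bibitem[Ki]{Ki} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem[Lu]{Lu} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).
\bibitem[Mn]{Mn} N.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, 1988.
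\bibitem[M1]{M1} S.~Mozgovoy, \emph{Translation quiver varieties}, arXiv:1911.01788.
\bibitem[M2]{M2} S.~Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.
\bibitem[Na]{Na} H.~Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. 160 (2004).
\bibitem[R1]{R1} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).
\bibitem[R2]{R2} M.~Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006).
\bibitem[To]{To} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016).
\bibitem[Vo]{Vo} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, Ann. of Math. Stud. 143, 2000.
\bibitem[Wy]{Wy} D.~Wyss, \emph{Motivic classes of Nakajima quiver varieties}, arXiv:1603.03200.
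\end{thebibliography}
\end{document}
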